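\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}}
\nc{\ngo}{\mathfrak{n}} \nc{\sug}{\mathfrak{su}}
\nc{\mca}{\mathcal{M}} \nc{\sca}{\mathcal{S}} \nc{\lca}{\mathcal{L}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\SSS}{\mathbb{S}}
\nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\unm}{\tfrac{1}{2}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\Ker}{\operatorname{Ker}} \nc{\tr}{\operatorname{tr}}
\nc{\ricci}{\operatorname{Rc}} \nc{\scalar}{\operatorname{Sc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
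\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Generic Ricci local invertibility]{A short proof of generic Ricci local invertibility on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Will showed that on an indecomposable compact homogeneous space, the Ricci map is locally invertible, up to scaling, at a generic invariant metric. We give a short proof, based on the fact that invariant symmetric tensors on a naturally reductive space are Killing tensors. The proof also covers the non-compact version of their theorem, whose statement needs a correction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

To prescribe the Ricci curvature of a manifold $M$ is to solve
\begin{equation}\label{PRP}
\ricci(g)=cT
\end{equation}
for a metric $g$ and a number $c>0$, where $T$ is a given symmetric $2$-tensor (see \cite[Chapter 5]{Bss}). By the work of DeTurck \cite{Dtr} and Hamilton \cite{Hml}, this problem is uniquely solvable near a round sphere once the volume is fixed.

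Lauret and Will \cite{LW} asked how often the same happens on a homogeneous space $M=G/K$. Let $\sca^2(M)^G$ be the space of $G$-invariant symmetric $2$-tensors and $\mca^G$ the open cone of $G$-invariant metrics. For $g\in\mca^G$, let $\mca^G_g\subset\mca^G$ be the hypersurface of metrics with the same volume density as $g$.

\begin{definition}\label{RLI}\cite[Definition 1.2]{LW}.
We call $g\in\mca^G$ {\it Ricci locally invertible} when $g$ and $\ricci(g)$ have open neighborhoods $U\subset\mca^G_g$ and $V\subset\sca^2(M)^G$, respectively, with these two properties:
\begin{enumerate}[{\rm (a)}]
\item $\ricci$ maps $U$ diffeomorphically onto a hypersurface of $V$;
\item for each $T\in V$, equation \eqref{PRP} has exactly one solution in $U\times\RR_+$.
\end{enumerate}
The set of such metrics is denoted by $\mca^G_{inv}$.
\end{definition}

Let $\kg\subset\ggo$ be the Lie algebras of $K\subset G$. One calls $\kg$ {\it $\ggo$-indecomposable} if $\ggo$ has no splitting $\ggo_1\oplus\ggo_2$ into nonzero ideals with $\kg=(\kg\cap\ggo_1)\oplus(\kg\cap\ggo_2)$. Following Kostant \cite{Kst}, a reductive complement $\pg$ of $\kg$ is {\it pervasive} if $\pg+[\pg,\pg]=\ggo$. Our purpose is to give a short proof of the main theorem of \cite{LW}, in the following form.

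\begin{theorem}\label{main-intro} (See Theorem \ref{main} and Corollary \ref{compact}).
Suppose that $\kg$ is $\ggo$-indecomposable and that $M=G/K$ carries a non-flat metric which is naturally reductive with respect to $G$ and a pervasive complement. Then $\mca^G_{inv}$ is an open and dense subset of $\mca^G$. The second assumption follows from the first if $G$ is compact and $\dim M\geq 2$.
\end{theorem}

The words ``non-flat'' and ``pervasive'' do not appear in \cite[Theorem 1.5]{LW}, but the statement is false if either one is deleted. We show in Section \ref{exa-sec} that the situation is as follows.

\begin{enumerate}[{\small $\bullet$}]
\item In the flat case, the conclusion never holds.

\item The proof in \cite{LW} also needs a pervasive complement, which is constructed in \cite[Corollary 7.6]{LW} from an ideal complementary to $\pg+[\pg,\pg]$. Theorem \ref{main-intro} covers every non-flat case in which such an ideal exists. In particular, we recover the statement of \cite{LW} exactly as printed whenever $\ggo$ is reductive and $\dim M\geq 2$.

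\item In general no such ideal exists, and the printed statement fails for a suitable group acting on $\SSS^3\times\RR^4$.
\end{enumerate}

Along the way we obtain \cite[Theorem 1.4]{LW}, which requires no correction. Here $\scalar$ denotes scalar curvature.

\begin{theorem}\label{irr-intro} (See Theorem \ref{generic}).
If $g_0\in\mca^G$ is holonomy irreducible and naturally reductive with respect to $G$, then $\Ker d\ricci|_{g_0}=\RR g_0$. Moreover, $g_0\in\mca^G_{inv}$ if $\scalar(g_0)\ne 0$, and $\mca^G_{inv}$ is open and dense if $g_0$ is not flat.
\end{theorem}

The idea is simple. The geodesics of a naturally reductive metric $g_0$ are orbits of one-parameter subgroups, so every $T\in\sca^2(M)^G$ is a Killing tensor. The three terms in the variation of the Christoffel symbols then collapse to one, which gives
$$
d\ricci|_{g_0}T=\nabla^*\nabla T.
$$
Hence the kernel consists of parallel tensors. A parallel tensor outside $\RR g_0$ splits the Killing fields, and with them the Lie algebra $\ggo$.

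The plan of finding one metric of maximal rank and then using the rationality of $\ricci$ is that of \cite{LW}. There, the rank is obtained from a Casimir formula for $d\ricci$, proved both via the moment map for the variety of algebras and by a direct computation with brackets, combined with Kostant's structure theory of naturally reductive spaces. Our proof of Theorems \ref{main-intro} and \ref{irr-intro}, which occupies Sections \ref{preli}--\ref{ind-sec}, needs none of this. Beyond textbook facts it uses only the theorem of Alekseevskii and Kimel'fel'd \cite{AK} that a Ricci flat homogeneous Riemannian manifold is flat. That theorem is also used in \cite{LW}, and we do not need it for compact $G$.

The Killing property of invariant tensors is folklore. The displayed identity is a form of the Weitzenb\"ock formula for Killing tensors, for which we refer to Heil, Moroianu and Semmelmann \cite[Section 6]{HMS}, and it is equivalent to the Casimir formula \cite[Lemma 7.18]{LW}. For normal metrics it can also be read off from Schwahn's formula for the Lichnerowicz Laplacian \cite[Lemma 3.1]{Sch}, which rests on a curvature computation in \cite{SSW}. The splitting statement (Lemma \ref{split}) goes back to Kostant \cite{Kst}; see also \cite[Lemma 2.13]{Str} and \cite[Proposition 7.9]{LW}. Other work on equation \eqref{PRP} for homogeneous metrics is surveyed in \cite{BP}.

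\section{Preliminaries}\label{preli}

As in \cite{LW}, the group $G$ is connected and acts almost effectively on $M=G/K$, so $\kg$ contains no nonzero ideal of $\ggo$. We write $o=eK$ and identify each $X\in\ggo$ with the vector field on $M$ whose flow is $\exp tX$. A reductive complement, i.e., an $\Ad(K)$-invariant subspace $\pg$ with $\ggo=\kg\oplus\pg$, is identified with $T_oM$.

A metric $g_0\in\mca^G$ is {\it naturally reductive with respect to $G$ and $\pg$} if the operator $[X,\cdot]_\pg$ of $\pg$ is skew-symmetric for all $X\in\pg$. We fix such a metric throughout Sections \ref{preli}--\ref{ind-sec}, and unless otherwise stated $\nabla$, norms and inner products refer to $g_0$. The hypothesis will be used only through the following standard consequence (see \cite[Chapter X, \S\S 2--3]{KN}):
\begin{equation}\label{geod}
\gamma(t)=\exp tX\cdot o \quad\text{is a geodesic for every } X\in\pg.
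\end{equation}

\begin{lemma}\label{killing}
\hfill
\begin{enumerate}[{\rm (i)}]
\item Every $T\in\sca^2(M)^G$ is a Killing tensor of $g_0$, that is,
$$
\nabla_iT_{jk}+\nabla_jT_{ik}+\nabla_kT_{ij}=0.
$$
\item Every $G$-invariant vector field $W$ is divergence-free for every $g\in\mca^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is a $G$-invariant covariant tensor, then $S(\gamma',\dots,\gamma')$ is constant along each orbit \eqref{geod}. Since $\gamma$ is a geodesic, $(\nabla_XS)(X,\dots,X)=0$ at $o$, and hence at every point. For $S=T$, polarization gives (i). For $S=g_0(W,\cdot)$, we find that $\nabla W$ is skew-symmetric, so $W$ is divergence-free for $g_0$. Part (ii) follows because the volume density of $g$ is a constant multiple of that of $g_0$.
\end{proof}

\section{First variation of Ricci}\label{var-sec}

For any metric $g$, the variation of the Ricci tensor in the direction $T$ is
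\begin{equation}\label{var}
(d\ricci|_gT)_{ij}=\unm\nabla^k\left(\nabla_iT_{jk}+\nabla_jT_{ik}-\nabla_kT_{ij}\right)-\unm\nabla_i\nabla_j\tr_gT,
\end{equation}
where the connection and the contractions are those of $g$ (see \cite[Theorem 1.174]{Bss}). When $g$ and $T$ are invariant, $\tr_gT$ is constant and the last term drops out.

\begin{lemma}\label{dRc}
Let $T\in\sca^2(M)^G$.
\begin{enumerate}[{\rm (i)}]
\item $d\ricci|_{g_0}T=\nabla^*\nabla T$ and $\la\nabla^*\nabla T,T\ra=|\nabla T|^2$. In particular, $d\ricci|_{g_0}T=0$ if and only if $T$ is parallel.
\item $\tr_g(d\ricci|_gT)=0$ for every $g\in\mca^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $g_0$, the expression in parentheses on the right of \eqref{var} equals $-2\nabla_kT_{ij}$ by Lemma \ref{killing}, (i). Thus $d\ricci|_{g_0}T=-\nabla^k\nabla_kT=\nabla^*\nabla T$. Since $|T|^2$ is constant,
$$
0=\unm\nabla^k\nabla_k|T|^2=|\nabla T|^2-\la\nabla^*\nabla T,T\ra,
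$$
which proves (i). At any $g\in\mca^G$, the trace of \eqref{var} is $\nabla^k\nabla^iT_{ik}$. This is the $g$-divergence of an invariant vector field, so it vanishes by Lemma \ref{killing}, (ii).
\end{proof}

\section{Ricci local invertibility}\label{RLI-sec}

Set $m:=\dim\sca^2(M)^G$. Since $\ricci$ is scale invariant, $\RR g\subset\Ker d\ricci|_g$, with equality exactly when $d\ricci|_g$ has rank $m-1$. We first turn this rank condition into local invertibility (cf.\ \cite[Theorem 4.4]{LW}).

\begin{lemma}\label{IFT}
If $g\in\mca^G$ satisfies $\Ker d\ricci|_g=\RR g$ and $\scalar(g)\ne 0$, then $g\in\mca^G_{inv}$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm $\|\cdot\|$ on $\sca^2(M)^G$, with unit sphere $\Sigma$. Near $g$, the formula $\Phi:=\ricci/\|\ricci\|$ defines a map from $\mca^G_g$ to $\Sigma$, and both manifolds have dimension $m-1$. If $T\in\Ker d\Phi|_g$, then $\tr_gT=0$ and $d\ricci|_gT=a\ricci(g)$ for some $a\in\RR$. Taking traces gives $a\scalar(g)=0$ by Lemma \ref{dRc}, (ii). Hence $a=0$, so $T$ is a traceless multiple of $g$, that is, $T=0$.

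Therefore $\Phi$ maps an open neighborhood $U$ of $g$ diffeomorphically onto an open subset of $\Sigma$. Take $V:=\RR_+\Phi(U)$. Property (a) holds because $\ricci\circ\,\Phi^{-1}$ parametrizes a radial graph over $\Phi(U)$. Property (b) holds because $\ricci(g')=cT$ with $c>0$ is equivalent to $\Phi(g')=T/\|T\|$ and $c=\|\ricci(g')\|/\|T\|$.
\end{proof}

\begin{theorem}\label{generic}
Suppose that every parallel $T\in\sca^2(M)^G$ is a multiple of $g_0$, as is the case if $g_0$ is holonomy irreducible.
\begin{enumerate}[{\rm (i)}]
\item $\Ker d\ricci|_{g_0}=\RR g_0$, and $g_0\in\mca^G_{inv}$ if $\scalar(g_0)\ne 0$.
\item If $g_0$ is not flat, then $\mca^G_{inv}$ is open and dense.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) combines Lemma \ref{dRc}, (i) and Lemma \ref{IFT}.

Openness comes from Definition \ref{RLI}: if $U,V$ work for $g$, then $aU,V$ work for every metric in $aU$, $a>0$, so $\mca^G_{inv}$ contains the open set $\RR_+U$.

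For density, recall that $\ricci(g)$ and $\scalar(g)$ are rational functions of $g\in\mca^G$ (see \cite[7.38]{Bss}). By (i), some $(m-1)$-minor $D(g)$ of $d\ricci|_g$ is nonzero at $g_0$; we put $D=1$ if $m=1$. Next, $\ricci(g_0)\ne 0$ by \cite{AK}, and differentiating $\scalar(g)=\tr_g\ricci(g)$ with the help of Lemma \ref{dRc}, (ii) gives
$$
d\scalar|_{g_0}T=-\la\ricci(g_0),T\ra.
$$
Thus $\scalar$ is not identically zero. The nonzero rational function $D\cdot\scalar$ is nonzero on a dense subset of $\mca^G$, and this subset lies in $\mca^G_{inv}$ by Lemma \ref{IFT}.
\end{proof}

\begin{remark}
So far we have only used that each geodesic through $o$ is an orbit of some one-parameter subgroup of $G$. Theorem \ref{generic} is therefore valid for all metrics which are geodesic orbit with respect to $G$.
\end{remark}

\section{Indecomposable case}\label{ind-sec}

It remains to deduce the hypothesis of Theorem \ref{generic} from indecomposability.

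\begin{lemma}\label{split}
If $\pg$ is pervasive and $\kg$ is $\ggo$-indecomposable, then every parallel $T\in\sca^2(M)^G$ is a multiple of $g_0$.
\end{lemma}

\begin{proof}
Otherwise, an eigenbundle of $T$ and its orthogonal complement give a splitting $TM=E_1\oplus E_2$ into nonzero, parallel, $G$-invariant subbundles, with projections $P_1,P_2$. By invariance, the subspaces
$$
\ggo_i:=\{X\in\ggo: X\text{ is everywhere tangent to }E_i\}, \qquad i=1,2,
$$
are ideals, and $\ggo_1\cap\ggo_2=0$. We claim that $\ggo_i$ contains $\pg_i:=\{X\in\pg:X_o\in E_i\}$.

For any $X\in\ggo$ we have $0=\lca_XP_2=\nabla_XP_2-[\nabla X,P_2]$, so $P_2$ commutes with the skew-symmetric operator $\nabla X$. Hence $\nabla(P_2X)=P_2\nabla X$ is skew-symmetric, that is, $P_2X$ is a Killing field. On the other hand, \eqref{geod} gives $(\nabla_XX)_o=0$ for $X\in\pg$, so $\nabla_YX=-\nabla_XY$ at $o$ for $X,Y\in\pg$. If now $X\in\pg_1$, then at $o$ we have $P_2X=0$ and
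$$
\nabla_Y(P_2X)=P_2\nabla_YX=-P_2\nabla_XY=-\nabla_{P_2X}Y=0, \qquad\forall Y\in\pg.
$$
A Killing field which vanishes at a point together with its covariant derivative is zero. Thus $\pg_1\subset\ggo_1$, and in the same way $\pg_2\subset\ggo_2$.

Both ideals are therefore nonzero, and $\ggo_1\oplus\ggo_2\supset\pg+[\pg,\pg]=\ggo$. Finally, a sum $X_1+X_2$ with $X_i\in\ggo_i$ vanishes at $o$ only if both terms do. Hence $\kg=(\kg\cap\ggo_1)\oplus(\kg\cap\ggo_2)$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
If $\kg$ is $\ggo$-indecomposable, $\pg$ is pervasive and $g_0$ is not flat, then $\mca^G_{inv}$ is an open and dense subset of $\mca^G$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} and Theorem \ref{generic}, (ii).
\end{proof}

\begin{corollary}\label{compact}
Let $M=G/K$ be any homogeneous space with $G$ compact and $\dim M\geq 2$. If $\kg$ is $\ggo$-indecomposable, then $\mca^G_{inv}$ is open and dense, and it contains every normal metric.
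\end{corollary}

\begin{proof}
Choose an $\Ad(G)$-invariant inner product on $\ggo$ and put $\pg:=\kg^\perp$. The resulting normal metric $g_0$ is naturally reductive. The subspace $\pg+[\pg,\pg]$ is an ideal, so its orthogonal complement is an ideal contained in $\kg$, and must vanish. Thus $\pg$ is pervasive.

The sectional curvature of $g_0$ on an orthonormal pair $X,Y\in\pg$ is $\tfrac14|[X,Y]_\pg|^2+|[X,Y]_\kg|^2$ (see \cite[Chapter X, \S 3]{KN}). Hence $\scalar(g_0)>0$ unless $[\pg,\pg]=0$. In the latter case $\ggo=\pg$ is abelian and indecomposability forces $\dim M=1$, which is excluded. Theorems \ref{main} and \ref{generic}, (i) now apply.
\end{proof}

This completes the proof of Theorems \ref{main-intro} and \ref{irr-intro}.

\section{Examples and scope of the hypotheses}\label{exa-sec}

We finally compare Theorem \ref{main-intro} with the statement printed in \cite{LW}.

\subsection{Examples}
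If $\kg$ is simple and $[\kg,\pg]=\pg$, then $\kg$ is $\ggo$-indecomposable: in a compatible splitting, one of the two ideals contains $\kg$, and hence also $\pg$. This applies to both examples below.

\begin{example}{\it Pervasiveness cannot be omitted}.
Let $K=\SU(2)$ act on the Lie group $M=\SU(2)\times\CC^2$ by $k\cdot(a,v)=(kak^{-1},kv)$, and set $G=K\ltimes M$. The product of a round metric and a Euclidean metric is non-flat and bi-invariant, and it is naturally reductive with respect to $G$ and $\pg=\sug(2)\oplus\CC^2$. All the hypotheses of \cite[Theorem 1.5]{LW} thus hold. The two summands of $\pg$ are irreducible and inequivalent real representations of $K$, so
$$
\mca^G=\{x\,g_{\SSS^3}+y\,g_{\RR^4}:x,y>0\}.
$$
The map $\ricci$ is constant on this cone, and therefore $\mca^G_{inv}=\emptyset$. By Theorem \ref{main}, no invariant metric is naturally reductive with respect to $G$ and a pervasive complement, contrary to \cite[Corollary 7.6]{LW}.
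\end{example}

\begin{example}{\it Non-flatness cannot be omitted}.
Besides the circle, one may take $M=\RR^3$, $G=\SO(3)\ltimes\RR^3$ and $K=\SO(3)$. All invariant metrics are flat, so $\mca^G_{inv}=\emptyset$. Write $\ggo=\RR^3\oplus\RR^3$, with $\kg$ the first summand, and let $\pg=\{(x,x):x\in\RR^3\}$. The identity
$$
[(x,x),(y,y)]=2(x\times y,x\times y)-(x\times y,0)
$$
shows that $\pg$ is a naturally reductive complement and that it is pervasive.
\end{example}

\subsection{Scope of the hypotheses}
The next result shows that non-flatness excludes no case in which the conclusion holds, and that a pervasive complement is available in the setting of the proof of \cite[Corollary 7.6]{LW}.

For the second point, and only there, we use a theorem of Kostant (\cite[Theorem 4]{Kst}; see \cite[p.\ 4]{DZ} for non-compact groups): if $g_0$ is naturally reductive with respect to $G$ and $\pg$, then the inner product on $\pg$ extends to a non-degenerate invariant symmetric bilinear form $\overline{Q}$ on the ideal $\overline{\ggo}:=\pg+[\pg,\pg]$, for which $\pg$ is the orthogonal complement of $\kg\cap\overline{\ggo}$.

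\begin{proposition}\label{scope}
Let $g_0$ be naturally reductive with respect to $G$ and $\pg$.
\begin{enumerate}[{\rm (i)}]
\item If $g_0$ is flat, then so is every $g\in\mca^G$, and $\mca^G_{inv}=\emptyset$.
\item If $\ggo=\overline{\ggo}\oplus\ngo$ for some ideal $\ngo$, then some metric in $\mca^G$ is naturally reductive with respect to $G$ and a pervasive complement.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\in\sca^2(M)^G$. Contracting the identity in Lemma \ref{killing}, (i) gives $\nabla^kT_{ik}=0$. If $g_0$ is flat, covariant derivatives commute, so applying $\nabla^k$ to the same identity gives $\nabla^*\nabla T=0$, and $T$ is parallel by Lemma \ref{dRc}, (i). All invariant metrics thus share the flat connection of $g_0$. Then $\ricci\equiv 0$, and property (b) cannot hold. This proves (i).

In (ii), $\ngo\simeq\ggo/\overline{\ggo}$ is a quotient of the compact Lie algebra $\kg$, so it has an invariant inner product. Its orthogonal sum with $\overline{Q}$ is a non-degenerate invariant form $Q$ on $\ggo$. We have
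$$
\pg':=\kg^\perp\subset(\kg\cap\overline{\ggo})^\perp=\pg\oplus\ngo,
$$
so $Q$ is positive definite on $\pg'$. Hence $\pg'$ is a reductive complement on which $Q$ defines a naturally reductive metric. It is pervasive, since the orthogonal complement of $\pg'+[\pg',\pg']$ is an ideal contained in $\kg$.
\end{proof}

\begin{corollary}
Suppose that $\ggo$ is reductive, $\kg$ is $\ggo$-indecomposable and $\dim M\geq 2$. If some metric in $\mca^G$ is naturally reductive with respect to $G$, then $\mca^G_{inv}$ is open and dense.
\end{corollary}

\begin{proof}
Every ideal of $\ggo$ has a complementary ideal, so by Proposition \ref{scope}, (ii) and Theorem \ref{main} it is enough to exclude flat invariant metrics. Given one, $\ggo$ acts by affine vector fields on the Euclidean universal cover of $M$. By Whitehead's lemma, the fields in the semisimple ideal $[\ggo,\ggo]$ have a common zero. This ideal then lies in an isotropy subalgebra, so it vanishes. Thus $\ggo$ is abelian and $\kg=0$, and indecomposability gives $\dim M=1$, a contradiction.
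\end{proof}

\begin{thebibliography}{MMM}

\bibitem[AK]{AK} {\sc D.V. Alekseevskii, B.N. Kimel'fel'd}, Structure of homogeneous Riemannian spaces with zero Ricci curvature, {\it Funct. Anal. Appl.} {\bf 9} (1975), 97--102.

\bibitem[B]{Bss} {\sc A. Besse}, Einstein manifolds, {\it Ergeb. Math.} {\bf 10}, Springer, 1987.

\bibitem[BP]{BP} {\sc T. Buttsworth, A. Pulemotov}, The prescribed Ricci curvature problem for homogeneous metrics, in {\it Differential geometry in the large}, Cambridge Univ. Press, 169--192; arXiv:1911.08214.

\bibitem[DZ]{DZ} {\sc J. D'Atri, W. Ziller}, Naturally reductive metrics and Einstein metrics on compact Lie groups, {\it Mem. Amer. Math. Soc.} {\bf 215} (1979).

\bibitem[D]{Dtr} {\sc D. DeTurck}, Prescribing positive Ricci curvature on compact manifolds, {\it Rend. Sem. Mat. Univ. Politec. Torino} {\bf 43} (1985), 357--369.

\bibitem[H]{Hml} {\sc R. Hamilton}, The Ricci curvature equation, in {\it Seminar on nonlinear partial differential equations}, MSRI Publ. {\bf 2}, Springer, 1984, 47--72.

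\bibitem[HMS]{HMS} {\sc K. Heil, A. Moroianu, U. Semmelmann}, Killing and conformal Killing tensors, {\it J. Geom. Phys.} {\bf 106} (2016), 383--400; arXiv:1512.03734.

\bibitem[KN]{KN} {\sc S. Kobayashi, K. Nomizu}, Foundations of differential geometry, Vol. II, Interscience, 1969.

\bibitem[K]{Kst} {\sc B. Kostant}, On differential geometry and homogeneous spaces II, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 42} (1956), 354--357.

\bibitem[LW]{LW} {\sc J. Lauret, C.E. Will}, Prescribing Ricci curvature on homogeneous spaces, {\it J. Reine Angew. Math.} {\bf 783} (2022), 95--133. Statement numbers refer to arXiv:2010.03643.

\bibitem[S]{Sch} {\sc P. Schwahn}, The Lichnerowicz Laplacian on normal homogeneous spaces, arXiv:2304.10607.

\bibitem[SSW]{SSW} {\sc P. Schwahn, U. Semmelmann, G. Weingart}, Stability of the non-symmetric space $\mathrm{E}_7/\mathrm{PSO}(8)$, arXiv:2203.10138.

\bibitem[St]{Str} {\sc R. Storm}, Structure theory of naturally reductive spaces, arXiv:1810.02616.

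\end{thebibliography}

\end{document}
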